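\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,booktabs,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{pro}[prop]{Problem}

\title{Algebraic hyperbolicity of very general weighted hypersurfaces}
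\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which very general smooth hypersurfaces in weighted projective spaces are algebraically hyperbolic, for all weights, degrees and dimensions. When some weight exceeds one, lines are the only obstruction, except in two infinite families where elliptic curves of degree one or two persist after the lines have disappeared. The proof combines filtrations of kernel bundles with a height inequality for families of curves.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex projective variety with an ample divisor $H$. Following Demailly, one calls $X$ \emph{algebraically hyperbolic} when, for some $\epsilon>0$, the geometric genus of each integral curve $C\subseteq X$ satisfies
\[
2g(C)-2\ \geq\ \epsilon\,(H\cdot C).
\]
A projective manifold without entire curves has this property \cite{Dem97}. Conjectures of Demailly and Lang \cite{Lan86} predict that both conditions are equivalent to all subvarieties being of general type.

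\subsection{Algebraic hyperbolicity for weighted hypersurfaces}
Consider the weighted projective space
\[
\bP\ =\ \bP(1^{k+1},a_1,\dots,a_s),\qquad k\geq-1,
\]
where $2\leq a_1<\dots<a_s$ are pairwise coprime, and let $d=ra_1\cdots a_s>a_s$ for an integer $r$. These are the conditions under which a general hypersurface $X\subseteq\bP$ of degree $d$ misses the singular locus and is not a linear cone. Then $X$ is smooth, $H=\cO_X(1)$ is an ample line bundle, and
\[
m\coloneqq\dim X=k+s-1,\qquad K_X=\kappa H,\qquad \kappa\coloneqq d-k-1-\textstyle\sum_i a_i.
\]

\begin{pro}\label{problem}
For which weights and degrees is a very general $X$ algebraically hyperbolic?
\end{pro}

This is the weighted case of the algebraic Kobayashi problem \cite[Problem~1.3]{KS26}. The answer is known for ordinary projective space. For $s\geq1$, earlier work treats surfaces and gives sufficient degree bounds in higher dimension; see Section~\ref{sec:history}. We give a complete answer. Two families behave differently from the rest:
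\begin{enumerate}
\item[(A)] $s=1$ and $d=2a_1$, the double covers of $\bP^m$;
\item[(B)] $s=2$ and $d=a_1a_2$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $X\subseteq\bP$ be a very general hypersurface as above, with $s\geq1$ and $m\geq2$. The following are equivalent:
\begin{enumerate}
\item $X$ is algebraically hyperbolic;
\item every positive-dimensional subvariety of $X$ is of general type;
\item $X$ contains no curve of geometric genus at most $1$ and degree at most $2$;
\item $\kappa\geq m$ if $X$ belongs to \textup{(A)} or \textup{(B)}, and $\kappa\geq m-2$ otherwise.
\end{enumerate}
\end{theorem}

For example, a very general double cover of $\bP^m$ is algebraically hyperbolic exactly when its branch divisor has degree at least $4m+2$. For $X_{ra}\subseteq\bP(1^{m+1},a)$ with $r\geq3$ the condition is $(r-1)a\geq2m-1$, and in family (B) it is $(a_1-1)(a_2-1)\geq2m+2$.

\subsection{Sketch of the proof}
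When (4) fails, we exhibit a line or a curve of genus at most one. Suppose that (4) holds, and let $C$ be a curve on $X$ of genus $g$ and degree $e$. Deforming $C$ with $X$ shows that its normal sheaf is generically generated by the bundle $M_d$ of forms of degree $d$ vanishing at a moving point of $C$. We need lower bounds for the degrees of quotients of $M_d$.

In $\bP^n$ such bounds come from the fact that linear forms generate the ideal of a point. In $\bP$ they do not, and they may have base points on $X$. We filter $M_d$ by divisibility by a general linear form. The loss at a base point is then bounded by the number of gaps of a numerical semigroup, and the discrepancy of the blow-up of the base locus compensates for it. This gives $2g-2\geq e$ when $\kappa\geq m$, apart from a boundary case in family (B).

In the other cases we look for a linear system on $\bP$ which moves with a point of $C$ and vanishes there, has small codimension, and has Pl\"ucker degree $O(2g-2)$. Any curve in its zero locus on $X$ lies over a point or a line of $\bP^k$. A height inequality for families of curves then bounds $e$. For $\kappa=m-1$, such a system is found inside the canonical system. For $\kappa=m-2$, we extract it from a Harder--Narasimhan filtration. This succeeds unless the points of $C$ carry lines with contact of order $d$, and in that case we estimate the normal sheaf directly.

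\subsection{History and prior work}\label{sec:history}
Table~\ref{tab:history} lists the results closest to Problem~\ref{problem}. All varieties in it are very general.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}p{0.31\textwidth}p{0.65\textwidth}@{}}
\toprule
Reference & Result\\
\midrule
\cite{Cle86,Ein88,Xu94}, \cite{Voi96,Voi98,Pac04}, \cite{CR04,CR19,Yeo25}, \cite{LZ26}
& classification for hypersurfaces in $\bP^{m+1}$: the condition is $\kappa\geq\max(1,m-2)$.\\
\midrule
\cite{BP26,Seo26} & the same condition for complete intersections in $\bP^n$.\\
\midrule
\cite{KS26} & classification for hypersurfaces in most rational homogeneous spaces of Picard number one and dimension at least five.\\
\midrule
\cite{RR13} & double planes branched in degree at least $10$ are hyperbolic.\\
\midrule
\cite{HI21,CR23} & degree bounds for surfaces in $\bP(1,1,1,a)$.\\
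\midrule
\cite{Wan25} & a sufficient bound on $r$ in every dimension; for surfaces, $r\geq2$ suffices outside $\bP(1,1,1,a)$ and $\bP(1,1,2,3)$.\\
\midrule
Theorem~\ref{thm:main} & classification for all smooth weighted hypersurfaces.\\
\bottomrule
\end{tabular}
\smallskip
\caption{Results related to Problem~\ref{problem}.}\label{tab:history}
\end{table}

Several tools are borrowed. The deformation framework is due to Clemens, Ein and Voisin, and was extended to varieties with an open orbit in \cite{CR23}. Proposition~\ref{prop:height} is a general form of an argument that Lou and Zhao \cite[Section~4]{LZ26} gave for plane sections of a sextic threefold, and it rests on Tan's inequality \cite{Tan95}. The treatment of contact lines adapts the integrability argument of \cite{Voi98,Pac03,CR04}.

\subsection*{Conventions and notation}
\begin{itemize}
\item The ground field is $\bC$. Genus means geometric genus, and degrees of curves are taken with respect to $H$.
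\item We write $S=\bC[x_0,\dots,x_k,y_1,\dots,y_s]$ with $\deg x_i=1$ and $\deg y_i=a_i$, and $R=\bC[x_0,\dots,x_k]$. The common zero locus of the $x_i$ is $Z\subseteq\bP$, and $\pi\colon\bP\setminus Z\to\bP^k$ is the projection. At each point of $X\cap Z$, at least two of the $y_i$ are nonzero.
\item We put $\sigma=\sum a_i$. We put $\gamma=(a_{s-1}-1)(a_s-1)/2$ if $s\geq2$, and $\gamma=0$ if $s=1$. Finally,
\[
\delta\coloneqq\kappa-m+2=d-\sigma-s-2k+2,\qquad
\beta\coloneqq\kappa-s+2-\gamma=k-1+\delta-\gamma.
\]
\item We call $X$ \emph{admissible} if condition (4) holds. This means that $\delta\geq0$, and that $\delta\geq2$ in (A) and (B).
\end{itemize}

\section{Preliminaries}

\subsection{Deformation framework}\label{sec:deformation}
Let $G$ be the group of graded automorphisms of $S$. It is connected and has an open orbit $\Omega\subseteq\bP$ containing the torus; if $k\geq0$, then $\Omega=\bP\setminus Z$. For $k\geq0$, let $\wt\bP$ be the blow-up of the smooth locus of $\bP$ along $Z$, and let $E$ be the preimage of $Z$. For $k=-1$, let $\wt\bP$ be the smooth locus and put $E=0$.

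Let $V\subseteq S_d$ be the open set of forms $F$ whose zero locus $X$ misses the singular points, is smooth, and is transverse to $Z$ if $k\geq0$. The fibers $\wt X$ of the universal hypersurface $\cX\subseteq V\times\wt\bP$ satisfy
\[
K_{\wt X}\ =\ \kappa H+kE.
\]
The group $G$ acts on $V$ with finite stabilizers. Indeed, the partial derivatives of $F$ form a regular sequence, and $d$ exceeds the sum of the weights of any two variables, so no nonzero derivation of degree zero kills $F$.

The integral subvarieties of these hypersurfaces that meet $\Omega$ are parametrized by countably many irreducible families, each admitting a simultaneous resolution that maps to $\wt\bP$. Only the families dominating $V$ contribute to a very general $X$. In the base of such a family, choose a smooth subvariety $T_0$ which is immersed in $V$, transverse to the $G$-orbits, and of complementary dimension. Translating by $G$ gives an \'etale map $T=G\times T_0\to V$, a smooth projective family $\cY\to T$, and an equivariant morphism $\cY\to\cX$.

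The genus and degree of a curve are constant in a smooth family, and so is the property of being of general type \cite{Siu98}. \emph{We may therefore assume that the subvariety under study is the image of a general fiber $Y=\cY_t$.} This imposes only countably many open conditions on $X$.

For a nonconstant map $f\colon C\to X$ from a smooth projective curve whose image meets $\Omega$, put
\[
L=f^*\cO_X(1),\qquad e=\deg L,\qquad b=(E\cdot C),\qquad
M_j=\ker\bigl(S_j\otimes\cO_C\to L^{j}\bigr).
\]

\begin{prop}[{cf.\ \cite[Proposition~2.1]{CR23}}]\label{prop:normal}
Let $n=\dim Y$, and let $C\to Y$ be a nonconstant map whose image meets the locus where $Y$ is immersed in $\Omega$. Then $M_d$ has a locally free quotient $N$ of rank $m-n$ with
\begin{equation}\label{eq:adjunction}
(K_Y\cdot C)\ \geq\ \kappa e+kb+\deg N.
\end{equation}
If $C=Y$ and $p\in C$ is general, the fiber of $\cY\to\wt\bP$ through $p$ is immersed in $(M_d)_p\subseteq S_d$ near $p$, with tangent space
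$\Theta_p\coloneqq\ker\bigl((M_d)_p\to N_p\bigr)$.
\end{prop}

\begin{proof}
Since $T\to V$ is \'etale, the maps $T_Y|_C\to T_{\wt X}|_C$ and $T_{\cY}|_C\to T_{\cX}|_C$ have the same cokernel. It has rank $m-n$ and degree $(K_Y\cdot C)-\kappa e-kb$. By equivariance, $\cY\to\wt\bP$ is a submersion over $\Omega$. Hence $M_d=T_{\cX/\wt\bP}|_C$ maps generically onto this cokernel, with generic kernel $T_{\cY/\wt\bP}|_C$. Take for $N$ the image modulo torsion.
\end{proof}

\subsection{Geometry of general weighted hypersurfaces}
A \emph{line} in $\bP$ is the lift of a line $\Lambda\subseteq\bP^k$ given by sections $y_i\in H^0(\Lambda,\cO(a_i))$. Equivalently, it is a $G$-translate of
\[
\{x_2=\dots=x_k=y_1=\dots=y_s=0\}.
\]
Lines have degree one. For $k\geq1$ they form a family of dimension $2k-2+\sigma+s=d-\delta$.

\begin{lemma}\label{lem:lines}
A general $X$ contains a line if and only if $\delta<0$.
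\end{lemma}

\begin{proof}
Containing a given line imposes $d+1$ conditions, so there are none if $\delta\geq0$. Let $\delta<0$. As $d\geq\sigma+s-2$, we have $k\geq1$. Let $z_1,\dots,z_m$ be the variables defining the line above, with weights $w_i$, and take $F=\sum z_ih_i(x_0,x_1)$. The incidence variety is submersive over $S_d$ at this point if
\[
\bigoplus_i\bC[x_0,x_1]_{w_i}\longrightarrow\bC[x_0,x_1]_d,\qquad(\xi_i)\longmapsto\sum\xi_ih_i
\]
is surjective. Since $\sum(w_i+1)=d-\delta\geq d+1$, this holds for suitable monomials $h_i$.
\end{proof}

\begin{lemma}\label{lem:covers}
Let $s=1$ and let $X$ be general.
\begin{enumerate}
\item If $r=2$ and $\delta\leq1$, then $X$ contains a curve of genus one and degree two.
\item If $r\geq3$ and $\delta\geq0$, then every curve in $X$ lying over a line of $\bP^k$ has genus at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a=a_1$. In (1), we have $X=\{y_1^2=h(x)\}$ and $a\leq2k$. It suffices to find a line $\Lambda$ with $h|_\Lambda=u^2v$, where $\deg u=a-2$, $\deg v=4$, and $uv$ is squarefree. Start with such data on $\Lambda=\{x_2=\dots=x_k=0\}$. First order variations of $u$ and $v$ produce all multiples of $u$ of degree $2a$. Variations of $\Lambda$ produce the forms $\sum_{i\geq2}\lambda_i\,\partial_ih|_\Lambda$ with $\lambda_i$ linear. As $u$ has at most $2(k-1)$ zeros, we can choose the $\partial_ih|_\Lambda$ so that these forms take arbitrary values at those zeros. By the implicit function theorem, the data then deform with $h$.

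In (2), we have $2k-2<d-a$. An integral curve of degree $n$ over a line $\Lambda$ is defined by a factor of $F|_{\pi^{-1}\Lambda}$ which is monic of degree $n$ in $y_1$. By Lemma~\ref{lem:lines}, $2\leq n\leq r$. Counting covers of $\Lambda$ and sections $y_1$ on them, the polynomials defining curves of genus $g\leq1$ depend on at most
\[
(2g-2+2n)+(an+1-g)\ \leq\ (a+2)n
\]
parameters. Divisibility by one of them imposes $\sum_{i=0}^{n-1}(d-ia+1)$ conditions on $F$. The difference is
\[
\chi(n)\ =\ n\bigl(d-1-a(n+1)/2\bigr),
\]
and we need $\chi(n)>2k-2$. By concavity it suffices to check $n=2$ and $n=r$. We have $\chi(2)=2d-2-3a\geq d-a$. Moreover, $\chi(r)=r\bigl((d-a)/2-1\bigr)\geq d-a$ if $d-a\geq6$. The only other case is $(a,r,k)=(2,3,2)$, where $\chi(3)=3>2$.
\end{proof}

\begin{lemma}\label{lem:familyB}
Let $X$ be a general member of \textup{(B)}. The closures of the fibers of $\pi|_X$ are integral curves of degree one. One of them has genus at most one if and only if $\delta\leq1$.
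\end{lemma}

\begin{proof}
Here $\delta=2\gamma-1-2k$, and we may write
\[
F\ =\ y_1^{a_2}-y_2^{a_1}+\sum_{ia_1+ja_2<d}c_{ij}(x)\,y_1^iy_2^j .
\]
The coefficients define a $\bG_m$-equivariant map $c\colon\bA^{k+1}\to\bA^{d-\gamma}$, with positive weights on the target. Each point of the target defines an integral curve of degree one in $\bP(1,a_1,a_2)$. It has a single place at infinity, where $y_1$ and $y_2$ have poles of orders $a_1$ and $a_2$.

Conversely, take two functions on a smooth pointed curve with these pole orders at the point and no other poles. They generate the function field, and they satisfy an equation of the above form once the leading terms of $y_1^{a_2}$ and $y_2^{a_1}$ agree. By Riemann--Roch, such data have $\sigma$ moduli in genus one and $\sigma-1$ in genus zero. So the closed cone $\Sigma\subseteq\bA^{d-\gamma}$ of curves of genus at most one has codimension $d-\gamma-\sigma=\gamma-1$.

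If $k\geq\gamma-1$, then $c^{-1}(\Sigma)$ has positive dimension at the origin and contains a nonzero point. If $k<\gamma-1$, a dimension count shows that $c^{-1}(\Sigma)=\{0\}$ for general $c$.
\end{proof}

\begin{lemma}\label{lem:numerics}
Let $X$ be admissible.
\begin{enumerate}
\item One has $\beta\geq1$, except in \textup{(B)} with $\delta=3$, where $\beta=0$.
\item If $\delta=1$, then $k\geq1$; if moreover $s\geq2$, then $\kappa\geq a_s$.
\item If $\delta=0$, then $k\geq2$, $d\geq2\kappa$ and $\kappa\geq a_s$; if moreover $s\geq2$, then $\kappa\geq2a_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The definitions give
\[
2\kappa=d-\sigma+s-4+\delta,\qquad 2\beta=d-\sigma-s+\delta-2\gamma .
\]
If $s=1$, then $\beta=m-1+\delta\geq1$. If $s=2$, then $2\beta=(r-1)a_1a_2+\delta-3$; in particular $\delta$ is odd in (B). If $s\geq3$, put $\alpha=a_1\cdots a_{s-2}$. Then $\sum_{i\leq s-2}a_i\leq\alpha$, $s\leq\alpha+1$ and $a_{s-1}a_s\geq15$, so $2\beta\geq15(\alpha-1)-2\alpha-2>0$. This proves (1). The bounds on $k$ follow from $k=\beta+\gamma+1-\delta$, and $d\geq2\kappa$ follows from the formula for $2\kappa$.

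It remains to bound $\kappa$ when $\delta\leq1$. Since $\delta\equiv d+\sum(a_i+1)\pmod2$, the case $\delta=0$ forces all $a_i$ to be odd and $r$ to be even. If $s=1$ and $\delta=0$, then $r\geq4$ and $2\kappa\geq3a_1-3\geq2a_1$. If $s=2$, then $r\geq2$ and
\[
2\kappa\ \geq\ (2a_1-2)a_2+(a_2-a_1-2+\delta)\ \geq\ (2a_1-2)a_2 ,
\]
which suffices. If $s\geq3$, put $\alpha'=a_1\cdots a_{s-1}$. Then $\sigma\leq\alpha'-1+a_s$, so $2\kappa\geq\alpha'(a_s-1)-a_s$. We conclude because $\alpha'\geq6$, and $\alpha'\geq15$ when $\delta=0$.
\end{proof}

\subsection{Heights in families of curves}
We use the following consequence of the logarithmic Bogomolov--Miyaoka--Yau inequality. It is usually stated on the minimal resolution, which is crepant.

\begin{lemma}[{\cite{Tan95}; see also \cite[Lemma~2.5]{LZ26}}]\label{lem:tan}
Let $\cD\to C'$ be a stable curve of genus $h\geq2$ over a smooth projective curve of genus $g'\geq2$, smooth outside a set of $\nu$ points. Then $\omega_{\cD/C'}$ has degree at most $(2h-1)(2g'-2+\nu)$ on every section.
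\end{lemma}

\begin{prop}[{cf.\ \cite[Section~4]{LZ26}}]\label{prop:height}
Let $(P_1,L_1)$ and $(P_2,L_2)$ be polarized projective varieties, and let $W\subseteq P_1\times P_2$ be constructible. Assume that the closure of each fiber of $W\to P_2$ has dimension at most one and contains no curve of genus at most one. Then for each $c_0>0$ there is $c>0$ with the following property. If $C$ is a smooth projective curve of genus $g$ and $(u,v)\colon C\to P_1\times P_2$ sends the generic point into $W$, then
\[
\deg v^*L_2\leq c_0(2g-2)\quad\Longrightarrow\quad\deg u^*L_1\leq c(2g-2).
\]
\end{prop}

\begin{proof}
If $g\leq1$, the hypothesis forces $g=1$ and $v$ to be constant, so $u$ is constant too. Let $g\geq2$. By induction on $\dim W$, we may assume that $W$ is irreducible and locally closed, and we may replace it by any dense open subset. Let $Q\subseteq P_2$ be the image of $\overline W$.

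If $\overline W\to Q$ is generically finite, then $L_2$ is big on $\overline W$, so some $L_2^n\otimes L_1^{-1}$ has a nonzero section. After removing its zeros from $W$, we get $\deg u^*L_1\leq n\deg v^*L_2$.

Otherwise, the normalization of a component of the geometric generic fiber is a curve of genus $h\geq2$. By stable reduction \cite{dJ96}, it extends to a stable curve $\cD\to Q'$ over a projective variety $Q'$ which is generically finite over $Q$. Let $W'$ be the closure of the graph of $\cD\dashrightarrow\overline W$. It maps birationally onto a component of $\overline W\times_QQ'$. As $\omega_{\cD/Q'}$ is relatively ample and $L_2$ is big on $Q'$, there are $n,n'>0$ such that
\[
\omega_{\cD/Q'}^{\,n}\otimes L_2^{n'}\otimes L_1^{-1}
\]
has a nonzero section $\vartheta$ on $W'$. Choose also a nonzero section of some $L_2^l$ on $Q$ such that, over its nonvanishing locus $Q^\circ$, the map $Q'\to Q$ is finite \'etale and $\cD\to Q'$ is smooth. Shrink $W$ so that it maps into $Q^\circ$ and so that, over $W$, the section $\vartheta$ has no zeros and $W'$ embeds in $\overline W\times_QQ'$.

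Let $C'$ be the normalization of a component of $C\times_{\overline W}W'$ dominating $C$, with genus $g'$ and degree $\lambda$ over $C$. It is also the normalization of a component of $C\times_QQ'$. Hence $C'\to C$ is \'etale, and the pullback of $\cD$ is smooth, away from at most $l\deg v^*L_2$ points of $C$. If $\nu$ points of $C'$ lie over these, Riemann--Hurwitz gives
\[
2g'-2+\nu\ \leq\ \lambda\,(2g-2+l\deg v^*L_2).
\]
The map $C'\to\cD$ gives a section of the pullback of $\cD$, and $\vartheta$ does not vanish identically on $C'$. Applying Lemma~\ref{lem:tan} and dividing by $\lambda$, we obtain
\[
\deg u^*L_1\ \leq\ n(2h-1)(2g-2+l\deg v^*L_2)+n'\deg v^*L_2.\qedhere
\]
\end{proof}

\section{Kernel bundles and moving linear systems}\label{sec:kernel}

From now until the proof of Theorem~\ref{thm:main}, $X$ is very general and admissible. In this section we bound the degrees of all curves when $\delta\geq1$. For $\delta=0$, one case will be left for Section~\ref{sec:critical}.

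For a subspace $U\subseteq S_d$, write $M(U)=\ker(U\otimes\cO_C\to L^d)$.

\begin{lemma}\label{lem:flag}
Let $U_0\subseteq\dots\subseteq U_l\subseteq S_d$, and put $\tau_j=\deg M(U_{j-1})-\deg M(U_j)$. Then $\tau_j\geq0$. For every quotient sheaf $Q$ of $M(U_l)/M(U_0)$, there is a set $I$ of at most $\rk Q$ indices such that
\[
\deg Q\ \geq\ -\sum_{j\in I}\tau_j .
\]
\end{lemma}

\begin{proof}
The sheaf $M(U_j)/M(U_{j-1})$ embeds in $(U_j/U_{j-1})\otimes\cO_C$. So its subsheaves have nonpositive degree, and its quotients have degree at least $-\tau_j$. In the induced filtration of $Q$, at most $\rk Q$ graded pieces have positive rank. The others are torsion and have nonnegative degree.
\end{proof}

\subsection{Subvarieties of the base locus}

\begin{prop}\label{prop:base}
Every positive-dimensional subvariety of $X\cap Z$ is of general type, and every curve in $X\cap Z$ satisfies $2g-2\geq e$.
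\end{prop}

\begin{proof}
Discard the variables that vanish on the subvariety. We are reduced to a very general hypersurface with $k=-1$ and $s\geq3$, possibly a curve, and a subvariety meeting the torus. Section~\ref{sec:deformation} applies to it. Let $C\to Y$ and $N$ be as in Proposition~\ref{prop:normal}, so that $\rk N\leq s-3$.

The semigroup generated by any two of the $a_i$ contains every $j\geq2\gamma$. For such $j$, the system $S_j$ has no base points on $X$, so $\deg M_j=-je$. Apply Lemma~\ref{lem:flag} to the flag formed by $0$ and the spaces $y_1^{(d-j)/a_1}S_j$, where $j$ runs over the multiples of $a_1$ in $[2\gamma,d]$. The first $\tau$ is at most $(2\gamma-1+a_1)e$, and the others equal $a_1e$. With $\alpha=a_1\cdots a_{s-2}$, we get
\[
(K_Y\cdot C)\ \geq\ \bigl(d-\sigma-2\gamma+1-(s-2)a_1\bigr)e
\ \geq\ \bigl((\alpha-1)a_{s-1}a_s-2\alpha\bigr)e\ \geq\ e .
\]
This is the assertion for curves. In general, the inequality holds for all curves meeting a dense open subset of $Y$. So $K_Y-H$ is pseudoeffective by \cite{BDPP13}, and $K_Y$ is big.
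\end{proof}

\subsection{The basic estimate}
We may now assume that $k\geq0$ and that our subvariety is not contained in $Z$. Let $B=\sum b_p\,p$ be the common zero divisor of the $x_i$ on $C$, so that $\deg B=b$. Then $e'\coloneqq e-b$ is the degree of $\cO_{\bP^k}(1)$ on $C$. Put
\[
M_j'=\ker\bigl(R_j\otimes\cO_C\to L^j\bigr)\subseteq M_j,
\]
a bundle of degree $-je'$. Let $N'\subseteq N$ be the image of $M_d'$, and let $q=\rk N'$.

\begin{prop}\label{prop:basic}
In the setting of Proposition~\ref{prop:normal}, one has
\[
(K_Y\cdot C)\ \geq\ (\kappa-q)\,e'+(\beta+n-1)\,b,
\qquad \kappa-q\ \geq\ \delta+n-2.
\]
\end{prop}

\begin{proof}
Choose the coordinate $x_0$ generally, so that it vanishes to order exactly $b_p$ at each $p\in B$. For the flag $x_0^{d-j}R_j$, all $\tau_j$ equal $e'$. Hence $\deg N'\geq-qe'$.

For $N/N'$ we use the flag $U_j=R_d+x_0^{d-j}S_j$, where $0\leq j\leq d$. Let $B_j\leq dB$ be the common zero divisor of $U_j$ on $C$. Then
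\[
\tau_j\ =\ \sum_{p\in B}\bigl(B_{j-1}(p)-B_j(p)\bigr),
\]
and all terms are nonnegative. Fix $p\in B$. Two of the $y_i$ are nonzero at $p$, and their weights generate a semigroup $\Gamma$ which contains $0$ and $d$ and has at most $\gamma$ gaps. For $j\in\Gamma\cap[0,d]$ we have $B_j(p)=(d-j)b_p$. So if $j^-<j^+$ are consecutive elements of $\Gamma\cap[0,d]$, the indices in $(j^-,j^+]$ together contribute $(j^+-j^-)b_p$ at $p$. The intervals meeting a set $I$ have total length at most $|I|+\gamma$. Summing over $p$, Lemma~\ref{lem:flag} yields
\[
\deg(N/N')\ \geq\ -(m-n+\gamma)\,b.
\]
Now use \eqref{eq:adjunction} and $\kappa+k-m+n-\gamma=\beta+n-1$. The second inequality follows from $q\leq m-n$.
\end{proof}

\begin{cor}\label{cor:large}
Every subvariety of $X$ of dimension at least three is of general type. If $\delta\geq2$, then $X$ is algebraically hyperbolic.
\end{cor}

\begin{proof}
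By Proposition~\ref{prop:base}, we need only consider subvarieties not contained in $Z$. For $n\geq3$, Proposition~\ref{prop:basic} gives $(K_Y\cdot C)\geq e$, and $K_Y$ is big as before. For $n=1$ and $\delta\geq2$, it gives $2g-2\geq e$ provided that $\beta\geq1$. The remaining case is (B) with $\delta=3$, where it gives $2g-2\geq2e'$. By Lemma~\ref{lem:familyB}, we can then apply Proposition~\ref{prop:height} to the graph of $\pi$ in $X\times\bP^k$.
\end{proof}

\subsection{Moving linear systems}
From here on $\delta\in\{0,1\}$, and $Y=C$ is a curve of genus $g$. In particular, $X$ belongs to neither (A) nor (B), and $\rk N=\kappa+1-\delta$. Define a set of integers
\[
J\ =\ \begin{cases}
\{\kappa\}&\text{if }\delta=1,\\
[2,\kappa]&\text{if }\delta=0,\ s=1,\\
[a_s+1,\kappa]&\text{if }\delta=0,\ s\geq2.
\end{cases}
\]
It contains $\kappa$ by Lemma~\ref{lem:numerics}.

\begin{lemma}\label{lem:hilbert}
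Let $D\subseteq X$ be an integral curve, not contained in $Z$ and not contracted by $\pi$. Suppose that $D$ imposes at most $j+2-\delta$ conditions on $S_j$ for some $j\in J$. Then $D$ lies over a line of $\bP^k$, and $s=1$.
\end{lemma}

\begin{proof}
An integral curve in $\bP^k$ other than a line imposes at least $2j+1$ conditions on $R_j$. As $j+2-\delta\leq2j$, the curve $D$ lies over a line $\Lambda$.

Suppose that $s\geq2$. Choose any coordinates $x_0,x_1$ on $\Lambda$, and put $t=x_1/x_0$ and $\eta_i=y_i/x_0^{a_i}\in\bC(D)$. Modulo polynomials in $t$ of degree at most $j$, the functions $\eta_i,t\eta_i,\dots,t^{j-a_i}\eta_i$ span a space of dimension at most $1-\delta$. Since $j-a_i\geq1-\delta$, some nonzero linear combination of $\eta_i$ and $t\eta_i$ lies in $\bC[t]$. So $\Lambda$ is the normalization of $D$, and $\eta_i$ has at most simple poles on $\{t\neq\infty\}$.

If a point $p\in\Lambda$ mapped to $Z$, choose the coordinates with $t(p)\neq\infty$. As sections of powers of $\cO_X(1)$, the form $x_0$ vanishes at $p$ and some $y_i$ does not. Then $\eta_i$ has a pole of order at least $a_i\geq2$, which is impossible. Hence $D$ misses $Z$ and is a line in $X$, contrary to Lemma~\ref{lem:lines}.
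\end{proof}

\begin{prop}\label{prop:moving}
For each $c_0>0$ there is $c>0$, depending only on $X$ and $c_0$, with the following property. If $j\in J$ and $\cK\subseteq M_j$ is a subbundle of corank at most $j+1-\delta$ such that
\[
b-\deg\cK\ \leq\ c_0(2g-2),
\]
then $e\leq c(2g-2)$.
\end{prop}

\begin{proof}
The subbundle $\cK\subseteq S_j\otimes\cO_C$ defines a map of Pl\"ucker degree $-\deg\cK\geq0$ from $C$ to a Grassmannian $\bG$ of subspaces of $S_j$ of codimension at most $j+2-\delta$. There are finitely many possibilities for $\bG$. The generic point of $C$ maps into
\[
W\ =\ \bigl\{(z,K)\in(X\setminus Z)\times\bG\ \bigm|\ \text{all forms in $K$ vanish at }z\bigr\}.
\]

If $s=1$, then $\pi|_X$ is finite, and by Lemma~\ref{lem:hilbert} every curve in a fiber of $W\to\bG$ lies over a line. So the fibers have dimension at most one, and their curves have genus at least two by Lemma~\ref{lem:covers}(2). Proposition~\ref{prop:height} now bounds $e$.

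If $s\geq2$, Lemma~\ref{lem:hilbert} shows that the image of $W$ in $\bP^k\times\bG$ has finite fibers over $\bG$. Proposition~\ref{prop:height} bounds $e'$ by a multiple of $2g-2$, and $e=e'+b$.
\end{proof}

To construct $\cK$, we use a differentiation argument of the kind found in \cite[Lemma~2.2]{Cle03}.

\begin{lemma}\label{lem:growth}
Let $Q$ be a quotient sheaf of $M_d$, and let $Q'$ be the image of $M'_d$. For general $x_0\in R_1$, let $Q_j$ and $Q_j'$ be the images in $Q$ of $x_0^{d-j}M_j$ and $x_0^{d-j}M'_j$. Then, for $1\leq j\leq d$, either $\rk Q_j>\rk Q_{j-1}$ or $Q_{j-1}$ generically contains $Q'$. The same holds for the $Q'_j$. In particular, $\rk Q_j'\geq\min(j,\rk Q')$.
\end{lemma}

\begin{proof}
Work in the fibers at a general point of $C$, and let $x_0$ vary. For $\Phi\in M_{j-1}$, the derivative of $x_0^{d-j+1}\Phi$ in a direction $\lambda\in R_1$ is a multiple of $x_0^{d-j}\lambda\Phi$, whose image lies in $Q_j$. So if $Q_j=Q_{j-1}$, this subspace does not depend on the general form $x_0$. It then contains the images of $x_0^{d-1}M_1'$ for all $x_0$, and these spaces span $M_d'$. The argument for the $Q_j'$ is identical.
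\end{proof}

\begin{prop}\label{prop:canonical}
If $q\leq\kappa$, then $e\leq c(2g-2)$ for a constant $c$ depending only on $X$. The hypothesis always holds when $\delta=1$.
\end{prop}

\begin{proof}
Proposition~\ref{prop:basic} gives $b\leq2g-2$. For general $x_0$, let $\cK$ and $N_\kappa$ be the kernel and image of
\[
x_0^{d-\kappa}\colon M_\kappa\longrightarrow N.
\]
Then $\cK$ is a subbundle of corank at most $\kappa+1-\delta$, and $\deg N_\kappa\geq-\kappa e-\deg\cK$. By Lemma~\ref{lem:growth}, the map $N/N_\kappa\to N/(N_\kappa+N')$ has torsion kernel. Its target is a quotient of $M_d/M_d'$, so it has degree at least $-db$ by Lemma~\ref{lem:flag}. Therefore \eqref{eq:adjunction} gives
\[
-\deg\cK\ \leq\ 2g-2+db\ \leq\ (d+1)(2g-2),
\]
and Proposition~\ref{prop:moving} applies.
\end{proof}

\section{The critical degree}\label{sec:critical}

It remains to treat the case $\delta=0$ and $q=\rk N=\kappa+1$, in which $M'_d$ generically generates $N$. Note that $q>a_s$ by Lemma~\ref{lem:numerics}. Call $j\in J$ \emph{degenerate} if $M_j$ has a subbundle $\cK$ of corank at most $j$ such that the multiplication map $\cK\otimes S_{d-j}\to N$ is zero.

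\begin{prop}\label{prop:HN}
If some $j\in J$ is not degenerate, then $e\leq c(2g-2)$ for a constant $c$ depending only on $X$.
\end{prop}

\begin{proof}
For real $\mu\geq0$, let $\cK_\mu\subseteq M_j$ be the step of the Harder--Narasimhan filtration comprising the slopes that are at least $-\mu$, and let $\nu(\mu)$ be its corank. All slopes of $M_j$ are nonpositive, so
\[
\int_0^\infty\nu(\mu)\,d\mu\ =\ -\deg M_j\ \leq\ je .
\]
Let $N^\mu\subseteq N$ be the image of $\cK_\mu\otimes S_{d-j}$, and put $\rho(\mu)=\rk(N/N^\mu)$. The graded piece of this filtration at a jump $\mu$ is a quotient of a semistable bundle of slope $-\mu$. The sheaf $N/N^e$ is generically generated by $M_d'$, so it has degree at least $-\rho(e)e'\geq-\rho(e)e$, as in the proof of Proposition~\ref{prop:basic}. Adding these contributions gives
\[
\deg N\ \geq\ -\int_0^e\rho(\mu)\,d\mu .
\]

We claim that $\rho\leq\nu+\kappa-j$, with strict inequality when $\nu\geq j+2$. For $\nu\geq j+1$ this follows from $\rho\leq\kappa+1$. For $\nu=j$ we have $N^\mu\neq0$, since $j$ is not degenerate, so $\rho\leq\kappa$. For $\nu<j$, Lemma~\ref{lem:growth} applied to $N/N^\mu$ gives $\min(j,\rho)\leq\nu$, so $\rho\leq\nu$.

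Let $\mu_0\geq0$ be the least number with $\nu(\mu_0)\leq j+1$. The claim gives $\deg N\geq-\kappa e+\min(e,\mu_0)$, and hence
\[
2g-2\ \geq\ kb+\min(e,\mu_0).
\]
If $\mu_0\geq e$, we are done. Otherwise $b+\mu_0\leq2g-2$. Since $-\deg\cK_{\mu_0}\leq\mu_0\dim S_j$, Proposition~\ref{prop:moving} applies to $\cK_{\mu_0}$.
\end{proof}

Assume from now on that every $j\in J$ is degenerate. We write $I_\ell\subseteq S$ for the ideal of a line $\ell$.

\begin{lemma}\label{lem:support}
For general $p\in C$, there is a unique line $\ell_p$ through $f(p)$ with $(I_{\ell_p})_d\subseteq\Theta_p$.
\end{lemma}

\begin{proof}
Choose $x_0$ generally, and let $K_j$ be the kernel of $x_0^{d-j}\colon(M_j)_p\to N_p$. For $j\leq q$ it has codimension at least $j$, by Lemma~\ref{lem:growth}. For $j\in J$ it contains the fiber of a subbundle as in the definition of degeneracy, and so equals that fiber. Thus
\begin{equation}\label{eq:ideal}
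\codim K_j=j\quad\text{and}\quad K_j\cdot S_{d-j}\subseteq\Theta_p\qquad(j\in J).
\end{equation}
Since $\codim K_\kappa=\kappa$, the strict growth in Lemma~\ref{lem:growth} shows that $(M_j)_p$ and $(M'_j)_p$ have the same $j$-dimensional image for every $j\leq\kappa$. After a graded change of coordinates fixing $x_0$, we may therefore assume that
\[
f(p)=(1:0:\dots:0),\qquad x_2,\dots,x_k\in K_1,\qquad y_i\in K_{a_i}.
\]
Let $\ell$ be the line defined by $x_2,\dots,x_k,y_1,\dots,y_s$. If $z$ is one of these variables, then $zx_0^{\kappa-\deg z}\in K_\kappa$. For $j\in J$ we have $d-j\geq\kappa$, so
\[
x_0^{d-j}(I_\ell)_j\ \subseteq\ K_\kappa\cdot S_{d-\kappa}\ \subseteq\ \Theta_p .
\]
Thus $(I_\ell)_j\subseteq K_j$, and \eqref{eq:ideal} gives $(I_\ell)_j\cdot S_{d-j}\subseteq\Theta_p$.

Every monomial in $(I_\ell)_d$ has a divisor in $I_\ell$ with degree in $J$. For $s=1$, take $y_1$ or a quadratic divisor. For $s\geq2$, start from a variable in $I_\ell$ and add one factor at a time; the degree cannot jump over $[a_s+1,2a_s]\subseteq J$. Hence $(I_\ell)_d\subseteq\Theta_p$.

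If $\ell'$ is another line, some form in $I_{\ell'}$ of degree at most $a_s$ is nonzero on $\ell$. Then $(I_\ell+I_{\ell'})_d$ has codimension at most $a_s<q$ in $S_d$, so it is not contained in $\Theta_p$.
\end{proof}

The conclusion of Lemma~\ref{lem:support} is a constructible condition, and $C$ is a general fiber of $\cY\to T$. So $p\mapsto\ell_p$ defines a $G$-equivariant rational map on $\cY$.

\begin{lemma}[{cf.\ \cite{Voi98,Pac03,CR04}}]\label{lem:contact}
For general $p\in C$, the line $\ell_p$ meets $X$ only at $f(p)$.
\end{lemma}

\begin{proof}
Keep the coordinates above, and let $z_1,\dots,z_m$ be the variables defining $\ell=\ell_p$, with weights $w_i\leq a_s$. Put $A=\bC[x_0,x_1]$ and $I=(I_\ell)_d$. Then $\Theta_p/I$ is a subspace of $x_1A_{d-1}$ of dimension $d-q$. The lines through $f(p)$ near $\ell$ are given by $z=\xi$, where
\[
\xi\in\Xi\coloneqq\bigoplus_i x_1A_{w_i-1},\qquad\dim\Xi=k-1+\sigma .
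\]
Let $\mathcal F\subseteq(M_d)_p$ be the germ of the fiber of $\cY\to\wt\bP$ through $p$. It is a manifold through the equation $F$ of $X$, with tangent space $\Theta_p$. Our lines define a map $\xi\colon\mathcal F\to\Xi$ with $\xi(F)=0$. Its differential $\theta\colon\Theta_p\to\Xi$ is surjective, by equivariance under the substitutions $z\mapsto z+\xi$.

We first show that $\theta(I)=0$. For $\Phi\in I$, the vector field
\[
F'\longmapsto\Phi\bigl(x_0,x_1,z-\xi(F')\bigr)
\]
is tangent to $\mathcal F$, by Lemma~\ref{lem:support}. Let $\nabla\colon I\to\bigoplus_iA_{d-w_i}$ be the surjection $\Phi\mapsto(\partial\Phi/\partial z_i|_\ell)_i$. Evaluating the bracket of two such vector fields at $F$ and restricting to $\ell$, we find
\[
\theta(\Phi)\cdot\nabla\Psi-\theta(\Psi)\cdot\nabla\Phi\ \in\ \Theta_p/I\qquad(\Phi,\Psi\in I).
\]
Put $U=\theta(I)$ and $W=\nabla(I\cap\ker\theta)$. Then $\codim W\leq\dim U$ and $U\cdot W\subseteq\Theta_p/I$. Let $U_i$ consist of the $i$-th components of those elements of $U$ whose earlier components vanish. Let $W_i$ consist of the $i$-th components of those elements of $W$ whose later components vanish. Then
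\[
U_iW_i\subseteq\Theta_p/I,\qquad\sum_i\dim U_i=\dim U,\qquad\sum_i\codim W_i=\codim W .
\]
Suppose that $U_i\neq0$. If $W_i\neq0$, comparing leading monomials shows that $U_iW_i$ spans a space of dimension at least $\dim U_i+\dim W_i-1$. Hence
\[
\codim W_i\ \geq\ \dim U_i+q-w_i\ >\ \dim U_i .
\]
If $W_i=0$, then again $\codim W_i=d-w_i+1>w_i\geq\dim U_i$. Summing over $i$ contradicts $\codim W\leq\dim U$. So $U=0$.

It follows that $(\ker\theta)/I$ has dimension $d-q-(k-1+\sigma)=1$. The grading action and the substitutions $x_0\mapsto x_0+tx_1$ preserve both $f(p)$ and $\ell$. So this space contains $F|_\ell$ and $x_1\,\partial(F|_\ell)/\partial x_0$. By Lemma~\ref{lem:lines}, $F|_\ell\neq0$. Thus $F|_\ell$ is an eigenvector of the nilpotent operator $x_1\,\partial/\partial x_0$, and hence a multiple of $x_1^d$.
\end{proof}

We now regard $F$ as a section of a line bundle on $C$, as is done for $\bP^n$ in \cite[Section~5]{Seo26}. In the weighted case this section can have poles, but each pole also increases the degree of $N$.

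\begin{prop}\label{prop:contact}
If every $j\in J$ is degenerate, then $2g-2\geq e$.
\end{prop}

\begin{proof}
Let $\cI_j\subseteq M_j$ be the subbundle with general fiber $(I_{\ell_p})_j$, and put $\cA_j=(S_j\otimes\cO_C)/\cI_j$. By Lemmas~\ref{lem:growth} and~\ref{lem:support}, multiplication by $x_0^{d-q}$ induces a generic isomorphism $M_q/\cI_q\to N$. So $\deg N\geq\deg\cA_q-qe$, and \eqref{eq:adjunction} gives
\begin{equation}\label{eq:last}
2g-2\ \geq\ \deg\cA_q+kb-e .
\end{equation}

The bundle $\cA_1$ has rank two and degree $\psi\geq0$. It surjects onto $L(-B)$, and the kernel $\cG$ has degree $\psi-e'$. The image of $R_j\otimes\cO_C$ in $\cA_j$ is $\Sym^j\cA_1$, which has full rank. Hence $y_i$ defines a rational section of $\Sym^{a_i}\cA_1$. Let $n_p\geq0$ be the largest pole order of these sections at $p\in C$.

By Lemma~\ref{lem:contact}, $F$ defines a nonzero rational section of the subbundle $\cG^d\subseteq\Sym^d\cA_1$. A monomial of degree $d$ has at most $d/2$ factors $y_i$, so this section has a pole of order at most $dn_p/2$ at $p$. Therefore
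\[
\sum_pn_p\ \geq\ 2(e'-\psi).
\]
On the other hand, choose $\lambda\in R_1$ with nonzero image in the fiber of $\cA_1$ at $p$. One of the sections $y_i\lambda^{q-a_i}$ of $\cA_q$ has a pole of order $n_p$ relative to $\Sym^q\cA_1$. So $\cA_q/\Sym^q\cA_1$ has length at least $n_p$ at $p$, and
\[
\deg\cA_q\ \geq\ \binom{q+1}{2}\psi+\sum_pn_p\ \geq\ 2e' .
\]
Since $k\geq2$, inequality \eqref{eq:last} gives $2g-2\geq2e'+2b-e=e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of (1) and (2) implies (3), and (3) implies (4) by Lemmas~\ref{lem:lines}, \ref{lem:covers}(1) and~\ref{lem:familyB}.

Assume (4). If $\delta\geq2$, then (1) holds by Corollary~\ref{cor:large}. If $\delta\leq1$, curves in $Z$ are covered by Proposition~\ref{prop:base}. For any other curve, Proposition~\ref{prop:canonical} applies when $q\leq\kappa$, and Proposition~\ref{prop:HN} or~\ref{prop:contact} applies when $q=\kappa+1$. All constants depend only on $X$, so (1) holds.

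It remains to deduce (2). Curves are of general type by (1), and subvarieties of dimension at least three are of general type by Corollary~\ref{cor:large}. Finally, the classification of surfaces shows that every surface in an algebraically hyperbolic projective manifold is of general type; see \cite[Proposition~3.2]{Seo26}.
\end{proof}

\begin{thebibliography}{BDPP13}

\bibitem[BP26]{BP26} F.~Bastianelli and G.~Pacienza, \emph{Subvarieties of complete intersections of large degree}, arXiv:2602.13083.

\bibitem[BDPP13]{BDPP13} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[Cle86]{Cle86} H.~Clemens, \emph{Curves on generic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 629--636.

\bibitem[Cle03]{Cle03} H.~Clemens, \emph{Lower bounds on genera of subvarieties of generic hypersurfaces}, Comm. Algebra \textbf{31} (2003), 3673--3711.

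\bibitem[CR04]{CR04} H.~Clemens and Z.~Ran, \emph{Twisted genus bounds for subvarieties of generic hypersurfaces}, Amer. J. Math. \textbf{126} (2004), 89--120.

\bibitem[CR19]{CR19} I.~Coskun and E.~Riedl, \emph{Algebraic hyperbolicity of the very general quintic surface in $\bP^3$}, Adv. Math. \textbf{350} (2019), 1314--1323.

\bibitem[CR23]{CR23} I.~Coskun and E.~Riedl, \emph{Algebraic hyperbolicity of very general surfaces}, Israel J. Math. \textbf{253} (2023), 787--811.

\bibitem[Dem97]{Dem97} J.-P.~Demailly, \emph{Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials}, Proc. Sympos. Pure Math. \textbf{62}, Part 2 (1997), 285--360.

\bibitem[Ein88]{Ein88} L.~Ein, \emph{Subvarieties of generic complete intersections}, Invent. Math. \textbf{94} (1988), 163--169.

\bibitem[HI21]{HI21} C.~Haase and N.~Ilten, \emph{Algebraic hyperbolicity for surfaces in toric threefolds}, J. Algebraic Geom. \textbf{30} (2021), 573--602.

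\bibitem[dJ96]{dJ96} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[KS26]{KS26} M.~Kwon and H.~Seo, \emph{Hyperbolicity thresholds for hypersurfaces in rational homogeneous spaces of Picard number one}, arXiv:2612.12348.

\bibitem[Lan86]{Lan86} S.~Lang, \emph{Hyperbolic and Diophantine analysis}, Bull. Amer. Math. Soc. \textbf{14} (1986), 159--205.

\bibitem[LZ26]{LZ26} S.~Lou and J.~Zhao, \emph{Algebraic hyperbolicity of very general hypersurfaces in projective spaces}, arXiv:2609.15628.

\bibitem[Pac03]{Pac03} G.~Pacienza, \emph{Rational curves on general projective hypersurfaces}, J. Algebraic Geom. \textbf{12} (2003), 245--267.

\bibitem[Pac04]{Pac04} G.~Pacienza, \emph{Subvarieties of general type on a general projective hypersurface}, Trans. Amer. Math. Soc. \textbf{356} (2004), 2649--2661.

\bibitem[RR13]{RR13} X.~Roulleau and E.~Rousseau, \emph{On the hyperbolicity of surfaces of general type with small $c_1^2$}, J. Lond. Math. Soc. \textbf{87} (2013), 453--477.

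\bibitem[Seo26]{Seo26} H.~Seo, \emph{Genus bounds for curves in complete intersections}, arXiv:2612.33217.

\bibitem[Siu98]{Siu98} Y.-T.~Siu, \emph{Invariance of plurigenera}, Invent. Math. \textbf{134} (1998), 661--673.

\bibitem[Tan95]{Tan95} S.-L.~Tan, \emph{Height inequality of algebraic points on curves over functional fields}, J. Reine Angew. Math. \textbf{461} (1995), 123--135.

\bibitem[Voi96]{Voi96} C.~Voisin, \emph{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. \textbf{44} (1996), 200--213.

\bibitem[Voi98]{Voi98} C.~Voisin, \emph{A correction: ``On a conjecture of Clemens on rational curves on hypersurfaces''}, J. Differential Geom. \textbf{49} (1998), 601--611.

\bibitem[Wan25]{Wan25} J.~Wang, \emph{Algebraic hyperbolicity of very general hypersurfaces in weighted projective spaces}, arXiv:2511.04890.

\bibitem[Xu94]{Xu94} G.~Xu, \emph{Subvarieties of general hypersurfaces in projective space}, J. Differential Geom. \textbf{39} (1994), 139--172.

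\bibitem[Yeo25]{Yeo25} W.~Yeong, \emph{Algebraic hyperbolicity of very general hypersurfaces in products of projective spaces}, Israel J. Math. \textbf{266} (2025), 1--24.

\end{thebibliography}

\end{document}
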